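\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\muDH}{\mu_{\mathrm{DH}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Chow}{Chow}

\begin{document}

\title[Equivariant Chow polytopes by counting roots]{Equivariant Chow polytopes of spherical varieties by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delcroix, Lee and Yotsutani proved that the equivariant Chow polytope of a spherical variety, mapped finitely to projective space by an invariant linear system, is its spherical secondary polytope.
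We give a short proof, which counts the solutions of one system of equations in two ways.
Their criteria for Chow semistability and polystability follow, for every base-point-free invariant linear system.
The argument uses neither limit cycles, nor Hilbert weights, nor the classification of spherical test configurations.
\end{abstract}

\maketitle

\section{Introduction}

The Chow form packs a projective variety into a single polynomial, and the torus weights of this polynomial govern Chow stability~\cite{Mum77}.
For a toric variety, Kapranov, Sturmfels and Zelevinsky~\cite{KSZ92} identified the convex hull of these weights with the secondary polytope, which is a Minkowski integral by the work of Billera and Sturmfels~\cite{BS92}.
Delcroix, Lee and Yotsutani~\cite{DLY26} recently extended this result to spherical varieties.
The purpose of this article is to give a simpler proof of their theorem.

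Let \(G\) be a connected complex reductive group, \(X\) a projective spherical \(G\)-variety of dimension \(n\), and \(L\) an ample \(G\)-linearized line bundle.
These data determine a moment polytope \(\Delta\), a Duistermaat--Heckman measure \(\muDH\) on \(\Delta\), a valuation cone \(\V\), and the cone \(\V^\vee\) spanned by the spherical roots.
Let
\[
E=\bigoplus_{\lambda\in J}W_{1,\lambda}\subset H^0(X,L)
\]
be a base-point-free \(G\)-submodule, where \(W_{1,\lambda}\) is irreducible of highest weight \(\lambda\).
It defines a finite morphism \(\pi:X\to\PP(E^*)\).

The torus \(\widetilde T_0=(\C^*)^J\) acts on \(E^*\) by scaling its summands.
The weight polytope of the Chow form of \(\pi_*[X]\) under this torus is the \emph{equivariant Chow polytope} \(\Chow^G_{\mathrm{GL}}(\pi_*[X])\subset\R^J\).
We write \(\Chow^G_{\mathrm{SL}}(\pi_*[X])\) for the weight polytope under \(T_0=(\widetilde T_0\cap\mathrm{SL}(E^*))^\circ\), and \(\rho\) for the restriction of characters to \(T_0\).
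On the combinatorial side, following~\cite{DLY26}, put
\[
K_x=\Bigl\{r\in\R_{\geq0}^J\Bigm|\sum_{\lambda}r_\lambda=1,\quad \sum_\lambda r_\lambda\lambda-x\in\V^\vee\Bigr\}
\qquad(x\in\Delta),
\]
and define the \emph{spherical secondary polytope} as the Minkowski integral
\[
\Sigma^G_{\mathrm{sec}}(X,L;E)=(n+1)!\int_\Delta K_x\,d\muDH(x).
\]

\begin{thm}[{Chow polytope formula, \cite[Theorems~1.3 and~5.1]{DLY26}}]\label{thm:main}
We have
\[
\Chow^G_{\mathrm{GL}}(\pi_*[X])=\Sigma^G_{\mathrm{sec}}(X,L;E),
\qquad
\Chow^G_{\mathrm{SL}}(\pi_*[X])=\rho\bigl(\Sigma^G_{\mathrm{sec}}(X,L;E)\bigr).
\]
\end{thm}

The proof in~\cite{DLY26} degenerates \(\pi_*[X]\) along a one-parameter subgroup.
After a base change, it computes the integral closure of the algebra of the degeneration, using Delcroix's classification of spherical test configurations~\cite{Del23}.
It then represents the limit cycle by a coherent sheaf, and extends to such sheaves the comparison of Hilbert and Chow weights from~\cite{KSZ92}.

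We replace these steps by a double count.
Given positive integers \(h_\lambda\), consider \(n+1\) general equations on \(X\times\C\) of the form
\[
\sum_{\lambda\in J}\bigl(f_\lambda+t^{h_\lambda}f'_\lambda\bigr)=0,
\qquad f_\lambda,f'_\lambda\in W_{1,\lambda}.
\]
Eliminating the point of \(X\) shows that the number of solutions is the value at \(h\) of the support function of the Chow polytope.
This number is also the degree of a line bundle on a compactification of \(X\times\C\).
Its sections are found by checking for poles along the boundary, and counting them gives the support function of the secondary polytope.

The classification of test configurations is used a second time in~\cite{DLY26}, for the equality case of the stability criterion.
A few lines of convexity suffice there.
Call a function on \(\Delta\) \emph{admissible} if it is rational, convex and piecewise affine, with slopes in \(-\V\).
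Let \(\nu=\muDH/\muDH(\Delta)\) and
\[
\mathcal C_E(f)=\sum_{\lambda\in J}\frac{\dim W_{1,\lambda}}{\dim E}\,f(\lambda)-\int_\Delta f\,d\nu.
\]

\begin{thm}[Stability criterion]\label{thm:stability}
The cycle \(\pi_*[X]\) is Chow semistable if and only if \(\mathcal C_E(f)\geq0\) for all admissible \(f\).
It is Chow polystable if and only if, in addition, the admissible functions with \(\mathcal C_E(f)=0\) are exactly the affine ones with slope in \(\V\cap(-\V)\).
\end{thm}

For complete very ample linear systems, this is \cite[Theorems~1.1 and~6.4]{DLY26}.
We do not revisit the further results of that paper on rank one and on limit cycles.

The ideas combined here have the following sources.
Chow weights were interpreted as multiplicities by Mumford~\cite[\S2]{Mum77}, and as bidegrees by Philippon and Sombra~\cite[\S4]{PS08}; Lemma~\ref{lem:count} is a version of this interpretation.
For equations on a torus, Esterov and Khovanskii~\cite{EK08} showed by counting roots that Newton polytopes of eliminants are fiber polytopes.
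The region under the graph of a concave function appears as a moment polytope in the work of Donaldson~\cite{Don02} and Delcroix~\cite{Del23}, and Lee, Li, Sturm and Wang~\cite{LLSW19} used it to shorten the proof of Ono's criterion for toric Chow stability.
Finally, Lemma~\ref{lem:extension} is a variant, for line bundles that need not be ample, of the convex-hull description of moment polytopes due to Brion~\cite[Proposition~4.2]{Bri87} and to Cupit-Foutou, Pezzini and Van Steirteghem~\cite[\S4.1]{CPV20}.
Invariant valuations play a related role in \cite[Lemma~5.2]{DLY26}.
All our lemmas are proved in full.

The article is organized as follows.
Sections~\ref{sec:spherical}, \ref{sec:chow} and~\ref{sec:secondary} treat spherical varieties, Chow forms and the secondary polytope, with one lemma each.
Section~\ref{sec:proof} carries out the double count and proves Theorem~\ref{thm:main}.
Theorem~\ref{thm:stability} is deduced in Section~\ref{sec:stability}.

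\section{Spherical varieties}\label{sec:spherical}

We recall two classical facts, on sections and on valuations, and then prove an extension criterion.

\subsection{Sections and the Duistermaat--Heckman measure}

Fix a Borel subgroup \(B\subset G\).
That \(X\) is spherical means that it is normal and has an open \(B\)-orbit.
Let \(M\) be the lattice of weights of \(B\)-eigenfunctions in \(\C(X)\), let \(N\) be its dual, and fix \(\chi\in J\).

By~\cite{Bri89}, the moment polytope \(\Delta\) is a rational polytope of full dimension in \(\chi+M_\R\), and
\[
H^0(X,L^{\otimes k})=\bigoplus_{\mu\in\Lambda_k}W_{k,\mu},
\qquad \Lambda_k=k\Delta\cap(k\chi+M),
\]
with \(W_{k,\mu}\) irreducible of highest weight \(\mu\).
Weyl's formula takes the form \(\dim W_{k,\mu}=k^{n-\dim\Delta}\bigl(P_{\mathrm{DH}}(\mu/k)+O(1/k)\bigr)\), uniformly in \(\mu\), for a polynomial \(P_{\mathrm{DH}}\) that is positive in the interior of \(\Delta\).
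The measure \(\muDH\) has density \(P_{\mathrm{DH}}\) with respect to the Lebesgue measure normalized by \(M\).
Convergence of Riemann sums thus gives, for every continuous \(\varphi\) on \(\Delta\),
\begin{equation}\label{eq:DH}
\lim_{k\to\infty}\frac1{k^n}\sum_{\mu\in\Lambda_k}\varphi(\mu/k)\dim W_{k,\mu}=\int_\Delta\varphi\,d\muDH.
\end{equation}

\subsection{Invariant valuations}

Valuations are \(\Q\)-valued and trivial on \(\C\), and the trivial valuation is allowed.
A \(G\)-invariant valuation \(v\) of \(\C(X)\) defines a point of \(N_\Q\) by \(\langle m,v\rangle=v(f_m)\), where \(f_m\) is a \(B\)-eigenfunction of weight \(m\).
This identifies the invariant valuations with the rational points of a rational polyhedral convex cone \(\V\subset N_\R\); see \cite{LV83,Kno91}, or \cite[\S3.2]{CPV20} for a summary.
The spherical roots generate
\[
\V^\vee=\{\gamma\in M_\R\mid\langle\gamma,v\rangle\leq0\text{ for all }v\in\V\}.
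\]

\subsection{Extension of eigensections}

The next lemma will also be applied to a compactification of \(X\times\C\), so we do not assume ampleness in it.

\begin{lem}\label{lem:extension}
Let \(X\) be a projective spherical \(G\)-variety, and let \(L\) be a \(G\)-linearized line bundle generated by a submodule \(E\subset H^0(X,L)\) with set of highest weights \(J\).
Let \(U\subset X\) be a nonempty \(G\)-stable open set, and let \(\sigma\in H^0(U,L^{\otimes k})\), \(k\geq1\), be a \(B\)-eigensection of weight \(\mu\).
Then \(\sigma\) extends to \(X\) if and only if
\[
\mu/k\in\conv(J)-\V^\vee.
\]
\end{lem}

\begin{proof}
Choose a highest weight vector \(\sigma_\lambda\in E\) for each \(\lambda\in J\), and let \(v\) be an invariant valuation.
By invariance, \(g\mapsto v(g\sigma_\lambda/\sigma_\lambda)\) is a homomorphism \(G\to\Q\).
Its image is finite, since a valuation takes finitely many values on a finite-dimensional space.
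Hence it is zero.

The translates \(g\sigma_\lambda\) span \(E\), so one of them, say \(\tau\), generates \(L\) at the center of \(v\) on the projective variety \(X\).
Then \(v(\sigma_\lambda/\tau)\geq0\) for all \(\lambda\), with equality when \(\tau\) is a translate of \(\sigma_\lambda\).
Therefore
\[
v(\sigma/\tau^k)=\max_{\lambda\in J}v(\sigma/\sigma_\lambda^k)=\max_{\lambda\in J}\langle\mu-k\lambda,v\rangle.
\]
If \(\sigma\) extends, this number is nonnegative for every \(v\).
If it does not, then by normality it has a pole along a prime divisor \(D\).
Being a component of \(X\setminus U\), this divisor is stable under the connected group \(G\).
So \(v=\operatorname{ord}_D\) is invariant, and for it the number is negative.

Thus \(\sigma\) extends exactly when \(\max_\lambda\langle\mu/k-\lambda,v\rangle\geq0\) for all rational \(v\in\V\).
These inequalities cut out the rational polyhedron \(\conv(J)-\V^\vee\): an affine function is bounded below on it precisely when its slope lies in \(\V\), and its minimum is then attained on \(J\).
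\end{proof}

\section{Chow forms}\label{sec:chow}

We return to the setting of the introduction.
Let \(Y=\pi(X)\) and let \(e\) be the degree of \(X\to Y\), so that \(\pi_*[X]=e[Y]\).
The tuples \(\mathbf f=(f_0,\dots,f_n)\in E^{n+1}\) with a common zero on \(Y\) form an irreducible hypersurface, whose irreducible equation is the Chow form \(R_Y\); see \cite[Chapter~3, \S2]{GKZ94}.
When \(Y=\PP(E^*)\), it is the determinant.
The Chow form of \(\pi_*[X]\) is \(R_Y^e\).

Write \(R_Y=\sum_u R_u\), where \(u\in\Z^J\) and \(R_u\) is homogeneous of degree \(u_\lambda\) on the summand \(W_{1,\lambda}^{n+1}\) of \(E^{n+1}\), for each \(\lambda\).
This is the weight decomposition under \(\widetilde T_0\).
Denote by \(s_Q(h)=\max_{u\in Q}\langle u,h\rangle\) the support function of a compact convex set \(Q\subset\R^J\).
Since weighted degrees add under multiplication,
\begin{equation}\label{eq:chow-support}
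s_{\Chow^G_{\mathrm{GL}}(\pi_*[X])}(h)=e\,\max\{\langle u,h\rangle\mid R_u\neq0\}.
\end{equation}

We need the following standard property.

\begin{lem}\label{lem:generic}
There is a closed set \(A\subset E^{n+1}\) of codimension at least two such that every \(\mathbf f\notin A\) with \(R_Y(\mathbf f)=0\) has exactly \(e\) common zeros on \(X\).
\end{lem}

\begin{proof}
The pairs \((y,\mathbf f)\) with \(\mathbf f(y)=0\) form a vector bundle over \(Y\), which maps onto \(\{R_Y=0\}\).
For general \(y\), the fiber \(\pi^{-1}(y)\) has \(e\) points.
The linear forms vanishing at \(y\) have no base point on \(Y\setminus\{y\}\), so \(n+1\) general such forms have no common zero there.
Hence the tuples with exactly \(e\) common zeros on \(X\) form a dense constructible subset of the irreducible hypersurface \(\{R_Y=0\}\).
\end{proof}

\section{The spherical secondary polytope}\label{sec:secondary}

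Lemma~\ref{lem:extension} with \(U=X\) shows that the closed set \(\conv(J)-\V^\vee\) contains all the points \(\mu/k\) with \(\mu\in\Lambda_k\).
These are dense in \(\Delta\), so \(K_x\neq\varnothing\) for every \(x\in\Delta\).
As in~\cite{DLY26}, the \emph{spherical envelope} of \(h\in\R^J\) is
\[
g_h(x)=\max_{r\in K_x}\langle r,h\rangle\qquad(x\in\Delta).
\]
The next lemma is linear programming duality, as in \cite[Lemma~4.5]{DLY26}.
For Theorem~\ref{thm:main} we only need its consequence that \(g_h\) is continuous.

\begin{lem}\label{lem:envelope}
The function \(g_h\) is the minimum of finitely many affine functions with slopes in \(\V\), which can be taken rational if \(h\) is.
\end{lem}

\begin{proof}
The value \(g_h(x)\) is the largest \(y\) such that \((x,y)\) lies in the polyhedron \(\conv\{(\lambda,h_\lambda)\mid\lambda\in J\}-(\V^\vee\times\R_{\geq0})\).
Describe this polyhedron by finitely many inequalities, rational if \(h\) is.
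As it is stable under subtracting \(\V^\vee\times\R_{\geq0}\), those that involve \(y\) read \(y\leq\ell(x)\), with \(\ell\) affine of slope in \(\V\).
\end{proof}

By definition of the Minkowski integral, \(\Sigma^G_{\mathrm{sec}}(X,L;E)\) is the compact convex set with support function
\begin{equation}\label{eq:sec-support}
s_{\Sigma^G_{\mathrm{sec}}(X,L;E)}(h)=(n+1)!\int_\Delta g_h\,d\muDH.
\end{equation}
That it is a polytope will follow from Theorem~\ref{thm:main}.

\section{The Chow polytope formula}\label{sec:proof}

In this section we show that \eqref{eq:chow-support} and \eqref{eq:sec-support} compute the same intersection number.

\subsection{A linear system on \texorpdfstring{\(X\times\C\)}{X x C}}

Fix \(h\in\Z_{>0}^J\), and let \(t\) be the coordinate on \(\C\).
For \(f=\sum_\lambda f_\lambda\in E\), write \(t^hf=\sum_\lambda t^{h_\lambda}f_\lambda\), and set
\[
\widetilde E=\{f+t^hf'\mid f,f'\in E\}\subset H^0(X,L)[t].
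\]
This is a linear system on \(X\times\C\), base-point-free because it contains \(E\).
Let \(\C^*\) act on \(\C\) so that the function \(t\) has weight one.
Then \(\widetilde E\) is a \(G\times\C^*\)-module with highest weights
\[
\widetilde J=\{(\lambda,0),\ (\lambda,h_\lambda)\mid\lambda\in J\}.
\]
Let \(\mathcal X\) be the normalization of the closure, in \(X\times\PP^1\times\PP(\widetilde E^*)\), of the graph of the morphism \(X\times\C\to\PP(\widetilde E^*)\).
Let \(\mathcal L\) be the pullback of \(\mathcal O_{\PP(\widetilde E^*)}(1)\).
Then \(\mathcal X\) is a projective spherical \(G\times\C^*\)-variety containing \(X\times\C\) as a stable open subset.
The linearized line bundle \(\mathcal L\) extends the pullback of \(L\) and is generated by \(\widetilde E\).

\subsection{Counting roots}

\begin{lem}\label{lem:count}
We have \(\mathcal L^{n+1}=s_{\Chow^G_{\mathrm{GL}}(\pi_*[X])}(h)\).
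\end{lem}

\begin{proof}
Write an \((n+1)\)-tuple of elements of \(\widetilde E\) as \(\mathbf f+t^h\mathbf f'\), with \(\mathbf f,\mathbf f'\in E^{n+1}\).
By Bertini's theorem, a general tuple has exactly \(\mathcal L^{n+1}\) common zeros on \(\mathcal X\), all in the dense open set \(X\times\C\).
Their \(t\)-coordinates are the roots of
\[
P(t,\mathbf f,\mathbf f')=R_Y(\mathbf f+t^h\mathbf f').
\]
Let \(m=\max\{\langle u,h\rangle\mid R_u\neq0\}>0\).
The leading term in \(t\) of \(R_u(\mathbf f+t^h\mathbf f')\) is \(t^{\langle u,h\rangle}R_u(\mathbf f')\), and the nonzero \(R_u\) are linearly independent.
So \(P\) has degree \(m\) in \(t\).

Now observe that
\[
(t,\mathbf f,\mathbf f')\longmapsto(t,\mathbf f+t^h\mathbf f',\mathbf f')
\]
is an automorphism of affine space.
This has two consequences.
First, \(P\) is irreducible because \(R_Y\) is, so for general \((\mathbf f,\mathbf f')\) it has \(m\) distinct roots.
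Second, with \(A\) as in Lemma~\ref{lem:generic}, the locus where \(\mathbf f+t^h\mathbf f'\in A\) has codimension at least two, so it does not dominate the space of pairs \((\mathbf f,\mathbf f')\).
For a general pair, each of the \(m\) roots therefore carries exactly \(e\) common zeros.
Thus \(\mathcal L^{n+1}=em\), and \eqref{eq:chow-support} concludes the proof.
\end{proof}

\subsection{Counting sections}

\begin{lem}\label{lem:sections}
For every \(k\geq1\),
\[
H^0(\mathcal X,\mathcal L^{\otimes k})=\bigoplus_{\mu\in\Lambda_k}\ \bigoplus_{0\leq j\leq kg_h(\mu/k)}t^jW_{k,\mu}.
\]
\end{lem}

\begin{proof}
The valuation cone of \(\mathcal X\) is \(\V\times\R\).
Indeed, an invariant valuation of \(\C(X)(t)\) restricts to one of \(\C(X)\).
Conversely, an invariant valuation \(v\) of \(\C(X)\) has, for each \(c\in\Q\), the invariant extension \(\sum_j\varphi_jt^j\mapsto\min_j(v(\varphi_j)+jc)\).

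Restriction to \(X\times\C\) embeds \(H^0(\mathcal X,\mathcal L^{\otimes k})\) in \(H^0(X,L^{\otimes k})[t]\), which is the direct sum of the pairwise non-isomorphic irreducible \(G\times\C^*\)-modules \(t^jW_{k,\mu}\), \(j\geq0\).
The image is thus the sum of those whose highest weight vector extends to \(\mathcal X\).
By Lemma~\ref{lem:extension}, applied to \((\mathcal X,\mathcal L,\widetilde E)\) and \(U=X\times\C\), the condition for this is
\[
(\mu/k,j/k)\in\conv(\widetilde J)-(\V^\vee\times\{0\}).
\]
The polytope \(\conv(\widetilde J)\) consists of the points \((\sum_\lambda r_\lambda\lambda,y)\) with \(r_\lambda\geq0\), \(\sum_\lambda r_\lambda=1\) and \(0\leq y\leq\langle r,h\rangle\).
So the condition says that \(0\leq j/k\leq\langle r,h\rangle\) for some \(r\in K_{\mu/k}\), that is, \(0\leq j\leq kg_h(\mu/k)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(h\in\Z_{>0}^J\).
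Since \(\mathcal L\) is globally generated, hence nef, asymptotic Riemann--Roch \cite[Corollary~1.4.41]{Laz04} gives
\(h^0(\mathcal X,\mathcal L^{\otimes k})=\mathcal L^{n+1}k^{n+1}/(n+1)!+O(k^n)\).
By Lemma~\ref{lem:sections} and \eqref{eq:DH},
\[
\frac{\mathcal L^{n+1}}{(n+1)!}
=\lim_{k\to\infty}\frac1{k^n}\sum_{\mu\in\Lambda_k}\frac{\lfloor kg_h(\mu/k)\rfloor+1}{k}\dim W_{k,\mu}
=\int_\Delta g_h\,d\muDH.
\]
By Lemma~\ref{lem:count}, the support functions \eqref{eq:chow-support} and \eqref{eq:sec-support} therefore agree on \(\Z^J_{>0}\).
They agree on \(\R^J_{>0}\) by homogeneity and continuity.

Let \(\mathbf 1=(1,\dots,1)\).
Both functions satisfy \(s(h+c\mathbf 1)=s(h)+c\,s(\mathbf 1)\) for \(c\in\R\), because \(R_Y\) is homogeneous and \(\sum_\lambda r_\lambda=1\) on \(K_x\).
Hence they agree on all of \(\R^J\).
This proves the first equality, and applying \(\rho\) gives the second.
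\end{proof}

\begin{exa}[A quadric surface]
Let \(\mathrm{SL}_2\) act diagonally on \(\PP^1\times\PP^1\), embedded as the quadric \(\{z^2=q(w)\}\) in \(\PP(\C\oplus\C^3)\), and let \(h=(h_z,h_w)\).
Three general planes meet at a point whose coordinates are the maximal minors of their coefficient matrix.
The minor giving \(z\) has bidegree \((0,3)\) and the other three have bidegree \((1,2)\), so \(R_Y\) has weights \((0,6)\) and \((2,4)\).
Three general members of \(\widetilde E\) thus have \(\max(6h_w,\,2h_z+4h_w)\) common zeros.
On the other side, by \cite[Example~4.12]{DLY26} we may take \(\Delta=[0,1]\), \(d\muDH=2x\,dx\) and \(K_x=\{(1-a,a)\mid x\leq a\leq1\}\), and indeed
\[
3!\int_0^1\max\bigl(h_w,\,(1-x)h_z+xh_w\bigr)\,2x\,dx=\max(6h_w,\,2h_z+4h_w).
\]
\end{exa}

\section{Chow stability}\label{sec:stability}

We now deduce Theorem~\ref{thm:stability}.
Recall that \(\pi_*[X]\) is Chow semistable if the closure of the \(\mathrm{SL}(E^*)\)-orbit of its Chow form avoids zero, and Chow polystable if this orbit is closed.

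\subsection{Reduction to the polytope}

This step is the same as in \cite[Propositions~3.3 and~6.1]{DLY26}.
It rests on Kempf's theorem \cite[Corollary~4.5]{Kem78}, in the form of \cite[Theorem~2.2 and Corollary~2.3]{LLSW19}: if a reductive group \(\Gamma\) acts linearly on a projective space and a reductive subgroup \(\Gamma_0\) fixes a point, then this point is semistable (polystable) for \(\Gamma\) if and only if it is so for the centralizer of \(\Gamma_0\).

Take \(\Gamma=\mathrm{SL}(E^*)\), and let \(\Gamma_0\) consist of its elements that are scalar multiples of elements in the image of \(G\).
The centralizer is \(\widetilde T_0\cap\Gamma\), in which \(T_0\) has finite index.
For a torus, semistability (polystability) means that zero lies in the weight polytope (in its relative interior).
Set
\[
b=\Bigl(\frac{\dim W_{1,\lambda}}{\dim E}\Bigr)_{\lambda\in J},
\qquad
S=\int_\Delta K_x\,d\nu(x).
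\]
By Theorem~\ref{thm:main}, \(S\) is the Chow polytope rescaled to lie in the hyperplane \(\sum_\lambda u_\lambda=1\); in particular it is a rational polytope.
As \(\ker\rho=\R b\), the map \(\rho\) is injective on this hyperplane and sends \(b\) to zero.
So \(\pi_*[X]\) is semistable if and only if \(b\in S\), and polystable if and only if \(b\) lies in the relative interior of \(S\).

The support function of \(S-b\) is
\[
H(h)=\int_\Delta g_h\,d\nu-\langle b,h\rangle.
\]
Semistability thus means that \(H\geq0\) on \(\Q^J\).
Polystability means that, moreover, \(H(h)=0\) implies \(H(-h)=0\) for \(h\in\Q^J\).

\subsection{The convex criterion}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let \(f\) be admissible and \(h=-f|_J\).
For \(r\in K_x\), the slope condition and convexity give \(f(x)\leq f(\sum_\lambda r_\lambda\lambda)\leq\sum_\lambda r_\lambda f(\lambda)\), so that \(g_h\leq-f\).
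As \(\nu\) has full support,
\begin{equation}\label{eq:first}
H(-f|_J)\leq\mathcal C_E(f),\quad\text{with equality only if }g_{-f|_J}=-f.
\end{equation}
Next let \(h\in\Q^J\) be arbitrary.
Then \(-g_h\) is admissible by Lemma~\ref{lem:envelope}, and \(g_h(\lambda)\geq h_\lambda\) because \(K_\lambda\) contains the basis vector indexed by \(\lambda\).
Hence
\begin{equation}\label{eq:second}
\mathcal C_E(-g_h)\leq H(h),\quad\text{with equality only if }g_h|_J=h.
\end{equation}
These two inequalities prove the semistability criterion.

Assume from now on that \(\pi_*[X]\) is semistable.
If \(f\) is rational and affine with slope in \(\V\cap(-\V)\), then \(f\) and \(-f\) are admissible, so \(\mathcal C_E(f)=0\).

Suppose that \(\pi_*[X]\) is polystable, and let \(f\) be admissible with \(\mathcal C_E(f)=0\).
For \(h=-f|_J\), \eqref{eq:first} gives \(H(h)=0\) and \(g_h=-f\).
Then \(H(-h)=0\) too, so the continuous nonnegative function \(g_h+g_{-h}\) has integral \(H(h)+H(-h)=0\).
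Therefore \(f=g_{-h}\).
By Lemma~\ref{lem:envelope}, \(f\) is concave with slopes in \(\V\).
Being also convex with slopes in \(-\V\), it is affine with slope in \(\V\cap(-\V)\).

Conversely, assume the condition on the equality case, and let \(h\in\Q^J\) satisfy \(H(h)=0\).
By \eqref{eq:second}, \(\mathcal C_E(-g_h)=0\) and \(g_h|_J=h\).
So \(g_h\) is affine with slope in \(\V\cap(-\V)\), and in particular admissible.
Now \eqref{eq:first} gives \(0\leq H(-h)\leq\mathcal C_E(g_h)=0\), which proves polystability.
\end{proof}

\end{document}
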